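\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sol}{\mathcal{WS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{Reg}

\title[A direct proof of $\eps$-regularity \`a la Brezis]
{Stable Solutions and their Dilations:\\
A Direct Proof of $\eps$-Regularity \`a la Brezis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

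\begin{abstract}
We give a short, self-contained proof of the $\eps$-regularity theorem of
Figalli and Franceschini for stable solutions of
\[
-\Delta u=f(u),
\]
where $f$ is nonnegative, nondecreasing, and convex. Comparing a nonnegative
solution with its own dilations, we bound $uf(u)$ in $W^{1,1}$, uniformly in
$f$. It follows that the Dirichlet energy decays at every scale at which the
mass of $f'(u)$ is small. The argument applies directly to weak solutions,
allows $f$ to blow up at a finite level, and uses no compactness.

We also shorten the proofs of the two other principal results of Figalli and
Franceschini: the dimension bound for the singular set and the Hessian
estimate in the plane.
\end{abstract}

\maketitle

\section{Introduction}

In high dimensions, a stable solution of
\[
-\Delta u=f(u)
\]
can be singular. Figalli and Franceschini \cite{FF} discovered that, for convex
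$f$, singular points are detected by the potential $f'(u)$, with a threshold
that depends only on the dimension. They argue by contradiction, letting both
$u$ and $f$ vary, and rely on the compactness theory of Cabr\'e, Figalli,
Ros-Oton, and Serra \cite{CFRS}.

The purpose of this paper is to prove their theorem directly. Apart from one
choice of test function, we use only the inequalities of Sobolev and Poincar\'e
and textbook facts about the Laplacian. We first recall the question that the
theorem answers.

\subsection{Motivation: extremal solutions and Brezis' question}

Let $\Omega\subset\R^n$ be a smooth bounded domain, and let $f\in C^2(\R)$ be
positive, nondecreasing, convex, and superlinear at $+\infty$. The Gelfand
problem
\begin{equation}\label{eq:gelfand}
-\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has a positive classical stable solution $u_\lambda$ for each $\lambda$ in a
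maximal interval $(0,\lambda^\star)$. As $\lambda\uparrow\lambda^\star$, these
solutions increase to the \emph{extremal solution} $u^\star\in L^1(\Omega)$; see
\cite{Brezis,Dupaigne}. Brezis \cite[Open problem 4]{Brezis} asked whether
$f'(u^\star)$ behaves like $|x-x_0|^{-2}$ near an isolated singularity $x_0$.
For radial solutions, Villegas \cite{Villegas} showed that this is true in the
sense of a $\limsup$ and can fail in the sense of a $\liminf$.

\subsection{The main theorem: \texorpdfstring{$\eps$}{epsilon}-regularity}

The answer without symmetry is the following.

\begin{theorem}[{\cite[Theorem 1.4]{FF}}]\label{thm:main}
There is $C=C(n)$ such that, if $x_0\in\Omega$ has no neighborhood in which
$u^\star$ is classical, then
\[
\frac1C\le\limsup_{r\downarrow0}\,r^{2-n}\int_{B_r(x_0)}\lambda^\star f'(u^\star)\le C .
\]
\end{theorem}

We prove it in the general local form given in \cite{FF}, which is stated in
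Theorems \ref{thm:open}--\ref{thm:contact} below. The idea is as follows. For
every center $y\in\R^n$, the function $z_y=u+(y-x)\cdot\nabla u$ formally solves
\[
\big(\Delta+f'(u)\big)z_y=f(u)+uf'(u).
\]
If $u\ge0$, the right-hand side is nonnegative, and it is the derivative of
$s\mapsto sf(s)$ at $u$. We test stability with the positive part of $z_y$ and
let $y$ run over $2n$ points. This bounds $\nabla\big(uf(u)\big)$ in $L^1$, so
$uf(u)$ cannot concentrate on the small set where $f'(u)$ is not small. Hence
$u$ is close in energy to a function with constant Laplacian, and Campanato's
iteration applies.

The proof of Theorem \ref{thm:main} occupies Sections
\ref{sec:notation}--\ref{sec:proofs}.

\subsection{Two further results}

The paper \cite{FF} also bounds the dimension of the singular set by $n-2q_f$,
for an explicit exponent $q_f$, and proves a universal $C^{1,1}$ estimate when
$n=2$. Sections \ref{sec:Lq} and \ref{sec:2D} contain shorter proofs of both,
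which start from the same ideas as the original ones. These two sections play no
role in the proof of $\eps$-regularity.

\section{Statement of the results}

All the theorems in this section are due to Figalli and Franceschini. Our
contribution lies in the proofs.

\subsection{The class of solutions}

Throughout, $f\colon\R\to[0,+\infty]$ is lower semicontinuous, nondecreasing,
convex, and not identically $+\infty$. We write $f'$ for its left derivative,
with $f'=+\infty$ where $f=+\infty$, and we set
\[
T_f:=\inf\{t:f'(t)=+\infty\}\in(-\infty,+\infty].
\]
Both $f$ and $f'$ are nondecreasing and left-continuous, hence lower
semicontinuous, and
\begin{equation}\label{eq:convex}
f(t)-f(s)\le f'(t)(t-s)\qquad\text{for all $s\in\R$, whenever }f'(t)<+\infty .
\end{equation}

\begin{definition}
For $\Omega\subset\R^n$ open, $(u,f)\in\sol(\Omega)$ means that
$u\in H^1_\loc(\Omega)$, that $f(u),f'(u)\in L^1_\loc(\Omega)$, and that
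\begin{equation}\label{eq:def}
\int\nabla u\cdot\nabla\xi=\int f(u)\,\xi,
\qquad
\int f'(u)\,\xi^2\le\int|\nabla\xi|^2
\qquad\text{for all }\xi\in C^1_c(\Omega).
\end{equation}
\end{definition}

Such a function $u$ is superharmonic. We define $u(x)$ at every point as the
increasing limit of $\fint_{B_r(x)}u$ as $r\downarrow0$. Then
$u\colon\Omega\to(-\infty,T_f]$ is lower semicontinuous. Its regular and
singular sets are
\[
\reg(u):=\{u<T_f\},\qquad\Sigma(u):=\{u=T_f\}.
\]
It is known that $(u^\star,\lambda^\star f)\in\sol(\Omega)$ \cite{CFRS}. Our
estimate gives this too; see Remark \ref{rmk:H1}.

\begin{theorem}[{\cite[Theorem 2.4]{FF}}]\label{thm:open}
If $(u,f)\in\sol(\Omega)$, then $u\colon\Omega\to(-\infty,T_f]$ is continuous,
$\reg(u)$ is open, and $u\in C^{2,\alpha}_\loc(\reg(u))$ for every
$\alpha\in(0,1)$.
\end{theorem}

\subsection{\texorpdfstring{$\eps$}{epsilon}-regularity for regular nonlinearities}

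For $(u,f)\in\sol(\Omega)$ and $x\in\Omega$, set
\[
D_r(x):=r^{2-n}\int_{B_r(x)}f'(u),\qquad
\overline D(x):=\limsup_{r\downarrow0}D_r(x).
\]

\begin{theorem}[{\cite[Theorem 2.7]{FF}}]\label{thm:eps}
There is $\eps_0=\eps_0(n)>0$ such that, if $(u,f)\in\sol(\Omega)$,
$T_f=+\infty$, and $\overline D(x_0)<\eps_0$, then $x_0\in\reg(u)$.
\end{theorem}

\subsection{\texorpdfstring{$\eps$}{epsilon}-regularity for singular nonlinearities}

\begin{theorem}[{\cite[Theorem 2.10]{FF}}]\label{thm:contact}
For each $\sigma>0$ there is $\eps=\eps(n,\sigma)>0$ such that, if
$(u,f)\in\sol(\Omega)$, $T_f<+\infty$, $x_0\in\Sigma(u)$, and
$\overline D(x_0)<\eps$, then
\[
T_f-u(x)=O\big(|x-x_0|^{2-\sigma}\big)\qquad\text{as }x\to x_0 .
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.11]{FF}}]\label{cor:mems}
For each $p>0$ there is $\eps=\eps(n,p)>0$ such that, if $(u,f)\in\sol(\Omega)$,
\begin{equation}\label{eq:mems}
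T_f<+\infty,\qquad\limsup_{t\uparrow T_f}\,(T_f-t)^pf(t)>0,
\end{equation}
and $\overline D(x_0)<\eps$, then $x_0\in\reg(u)$.
\end{corollary}

\subsection{Integrability of \texorpdfstring{$f'(u)$}{f'(u)} and dimension of the singular set}

Suppose that $f(t)\to+\infty$ as $t\uparrow T_f$, and that for some $m_f<T_f$ we
have $f\in C^2((m_f,T_f))$, $f(m_f)>0$, $f'(m_f)>0$, and
\begin{equation}\label{eq:CR}
\frac{f'(s)}{f'(t)}\le\omega\Big(\frac{f(s)}{f(t)}\Big)
\qquad\text{for }m_f\le s<t<T_f,
\end{equation}
where $\omega$ is continuous and increasing, with $\omega(0)=0$. Fix any
$b\in(m_f,T_f)$ and put
\[
q_f:=1+2\liminf_{t\uparrow T_f}\frac{\log f(t)+\int_b^t\sqrt{f''/f}}{\log f'(t)} .
\]

\begin{theorem}[{\cite[Theorem 2.18]{FF}}]\label{thm:dim}
Let $f$ be as above and $(u,f)\in\sol(\Omega)$. Then
$f'(u)\in L^q_\loc(\Omega)$ for all $q<q_f$. If moreover $T_f=+\infty$, or
\eqref{eq:mems} holds for some $p>0$, then
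$\dim_{\mathcal H}\Sigma(u)\le n-2q_f$.
\end{theorem}

A negative bound means that $\Sigma(u)$ is empty. The statement in \cite{FF}
also assumes a logarithmic lower bound on $f'$, which we do not need to impose.

\subsection{The two-dimensional case}

\begin{theorem}[{\cite[Theorem 1.7]{FF}}]\label{thm:2D}
If $n=2$ and $(u,f)\in\sol(B_1)$, then
$\|D^2u\|_{L^\infty(B_{1/2})}\le C\|u\|_{L^1(B_1)}$ for an absolute constant
$C$. Moreover, $\Sigma(u)$ is empty unless $T_f$ and $f(T_f)$ are both finite.
\end{theorem}

\subsection{Comparison with earlier work}

In \cite{FF}, each of Theorems \ref{thm:open}--\ref{thm:contact} goes through
the closedness of $\sol$ under $L^1_\loc$ convergence
\cite[Theorem 4.1]{CFRS}. That result rests on approximation by smooth stable
solutions and on a $W^{1,2+\gamma}$ estimate, which comes from the
Sternberg--Zumbrun inequality \cite{SZ}; see also \cite{Cabre}. The recent
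extension to the fractional Laplacian by Peng and Zou \cite{PZ} also proceeds by
approximation, compactness, and contradiction. Here Lemma \ref{lem:key} replaces
this entire chain, and all constants can be computed. We are not aware of an
earlier occurrence of that lemma, but we draw on the following ideas.

\begin{itemize}
\item The test function $x\cdot\nabla u$ is central to \cite{CFRS}. The bound on
$\int f(u)|\nabla u|$, which is part of Lemma \ref{lem:key}, is obtained there
from the Sternberg--Zumbrun inequality, without convexity. Huang, Zhou, and Zou
\cite{HZZ} recover the full gradient from rotational derivatives by moving the
center, and they use a $W^{1,1}$ bound to control the energy on small sets.

\item Testing with $(u-v)_+$, for a supersolution $v$, is the classical way to
prove that stable solutions are minimal; see \cite{BV,Dupaigne}. Decay by
harmonic replacement goes back to Morrey and Campanato, and Wang \cite{Wang}
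used it for stable solutions with $f=e^u$. The monotone quantity $Q_r$ in
Section \ref{sec:proofs} is an energy version of one introduced in \cite{FF}.

\item In Section \ref{sec:Lq} the test function is that of \cite{FF}. We
truncate it, in the spirit of \cite{DDF}, and so avoid approximating the
solution and constructing logarithmic cutoffs. For the fractional Laplacian,
\cite{PZ} obtains the integrability statement without \eqref{eq:CR}.

\item In Section \ref{sec:2D}, the idea of differentiating averages of $f(u)$
with the help of the harmonic replacement is from \cite{FF}, and so is the final
rescaling. We replace their delayed ODE, and the estimate of $f(u)f'(u)$ that it
requires, by a single absorption. The approximation step there is standard;
compare \cite[Proposition 4.2]{CFRS} and \cite{HZZ}.
\end{itemize}

\section{\texorpdfstring{$\eps$}{epsilon}-regularity results}

\subsection{Notation}\label{sec:notation}

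In this section $C$ denotes dimensional constants. We write $V:=f'(u)$ and, for
$B_r(x)\Subset\Omega$,
\[
A_r(x):=\fint_{B_r(x)}u,\qquad
E_r(x):=r\Big(\fint_{B_r(x)}|\nabla u|^2\Big)^{1/2},\qquad
O_r(x):=A_r(x)-\inf_{B_r(x)}u .
\]
We omit $x$ when it is fixed. For $\alpha>0$, the function
$\alpha u(x+r\,\cdot)+\beta$ is a stable solution with nonlinearity
$\alpha r^2f((\cdot-\beta)/\alpha)$ and potential $r^2V(x+r\,\cdot)$.

Both parts of \eqref{eq:def} extend to compactly supported
$\xi\in H^1(\Omega)$. For stability this is Fatou's lemma, and multiplying by a
cutoff gives
\begin{equation}\label{eq:local}
\int_{B_{r/2}(x)}V\phi^2\le C\int_{B_r(x)}\big(|\nabla\phi|^2+r^{-2}\phi^2\big)
\qquad\text{for }\phi\in H^1(B_r(x)).
\end{equation}
For the equation, let $B\Subset\Omega$ be a ball and $m=\inf_Bu$. Then
$0\le f(u)\le f(m)+V(u-m)$ in $B$, and $V(u-m)^2\in L^1(B)$ by \eqref{eq:local}.
By Cauchy--Schwarz and stability, $\xi\mapsto\int f(u)\xi$ is therefore
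continuous on $H^1_0(B)$.

\subsection{Comparison with dilations}

\begin{lemma}\label{lem:key}
If $(u,f)\in\sol(B_2)$ and $u\ge0$, then
\[
\|uf(u)\|_{W^{1,1}(B_1)}\le C\,\|u\|_{H^1(B_2)}^2 .
\]
\end{lemma}

\begin{proof}
Let $g(s):=f(s)+sf'(s)$ for $s\ge0$. Fix $y\in\R^n$ and
$\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$. For small $t>0$, the function
\[
v(x):=\frac{u\big(x+t(x-y)\big)}{1+t}
\]
is defined and nonnegative near the support of $\eta$. By \eqref{eq:convex},
\[
-\Delta v=(1+t)f\big((1+t)v\big)\ge f(v)+t\,g(v),
\qquad\text{hence}\qquad
-\Delta(u-v)\le V(u-v)-t\,g(v).
\]
Test the last inequality with $w\eta^2$, where $w:=(u-v)_+$. Since
$\nabla w\cdot\nabla(w\eta^2)=|\nabla(w\eta)|^2-w^2|\nabla\eta|^2$, we get
\[
\int\big(|\nabla(w\eta)|^2-V(w\eta)^2\big)+t\int g(v)\,w\,\eta^2
\le\int w^2|\nabla\eta|^2 .
\]
The first integral is nonnegative by stability. Drop it, divide by $t^2$, and
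let $t\downarrow0$. As $u\in H^1_\loc$,
\[
\frac{u-v}{t}\to z_y:=u+(y-x)\cdot\nabla u
\]
in $L^2$ on the support of $\eta$, and a.e.\ along a sequence. Since $g$ is
nonnegative and lower semicontinuous, Fatou's lemma yields
\[
\int_{B_1}g(u)\,(z_y)_+\le\int z_y^2\,|\nabla\eta|^2 .
\]
Now sum over the $2n$ centers $y=\pm2n\,e_i$. At each point of $B_1$, one of
them satisfies $y\cdot\nabla u\ge2|\nabla u|$, and so $z_y\ge u+|\nabla u|$.
Therefore
\[
\int_{B_1}g(u)\big(u+|\nabla u|\big)\le C\,\|u\|_{H^1(B_2)}^2 .
\]
This proves the lemma, because $0\le uf(u)\le ug(u)$ and
$\nabla(uf(u))=g(u)\nabla u$. (To justify the chain rule, apply it to
$\min\{u,k\}$ and let $k\uparrow T_f$.)
\end{proof}

\subsection{Energy decay lemma}

Theorem \ref{thm:main} needs only case (a) of the next lemma. Case (b) serves to
prove Theorem \ref{thm:open} at every regular point.

\begin{lemma}\label{lem:decay}
There are dimensional constants $\theta,\eps_0\in(0,\frac14)$ with the following
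property. Let $(u,f)\in\sol(\Omega)$ and $B_r(x)\Subset\Omega$, and assume that
\[
\textup{(a)}\quad D_{r/4}(x)\le\eps_0
\qquad\text{or}\qquad
\textup{(b)}\quad O_{r/2}(x)\le\eps_0E_r(x).
\]
Then $E_{\theta r}(x)\le\frac12E_r(x)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Normalization.}
We may assume that $x=0$, $r=4$, $E_4=1$, and $\inf_{B_2}u=0$. Poincar\'e's
inequality gives $\|u-A_4\|_{L^2(B_4)}\le C$. As $(A_4-u)_+$ is subharmonic, it
follows that $A_4=\sup_{B_2}(A_4-u)\le C$. Hence $0\le u\le|u-A_4|+C$ in $B_2$,
and $\|u\|_{H^1(B_2)}\le C$.

\step{Step 2: The function $G:=u\,(f(u)-f(0))$ is small in $L^1(B_1)$.}
We have $0\le G\le uf(u)$ and, by \eqref{eq:convex}, $G\le Vu^2$. In case (a),
$\int_{B_1}V\le\eps_0$ and $\int_{B_1}u^2\le C$. In case (b),
$\int_{B_1}u\le C\eps_0$, while testing the equation with a cutoff gives
$\int_{B_1}f(u)\le C$. In either case, Cauchy--Schwarz shows that
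\[
\int_{B_1}G^{1/2}\le C\eps_0^{1/2}.
\]
On the other hand, Lemma \ref{lem:key} and Sobolev's inequality give
$\|G\|_{L^{n/(n-1)}(B_1)}\le C$ (the exponent is $\infty$ if $n=1$). By
H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_{B_1}G\le\Big(\int_{B_1}G^{1/2}\Big)^{\frac2{n+1}}
\|G\|_{L^{n/(n-1)}(B_1)}^{\frac n{n+1}},
\end{equation}
so $\int_{B_1}G\le C\eps_0^{1/(n+1)}$.

\step{Step 3: Replacement.}
Let $h\in u+H^1_0(B_1)$ solve $-\Delta h=f(0)$. The maximum principle gives
$0\le h\le u$, and thus
\[
\int_{B_1}|\nabla(u-h)|^2=\int_{B_1}\big(f(u)-f(0)\big)(u-h)
\le\int_{B_1}G\le C\eps_0^{1/(n+1)} .
\]
Since $\nabla h$ is harmonic,
$\fint_{B_{4\theta}}|\nabla h|^2\le\fint_{B_1}|\nabla h|^2\le C$. Consequently
\[
E_{4\theta}^2\le C\theta^2+C\theta^{2-n}\eps_0^{1/(n+1)} .
\]
Choose first $\theta$ and then $\eps_0$ so that each term is at most $\frac18$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:eps}, \ref{thm:open}, and \ref{thm:main}}
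\label{sec:proofs}

By Poincar\'e's inequality, there is a dimensional constant $M$ with
$|A_{\theta r}-A_r|\le\frac M2E_r$. Setting $Q_r:=A_r+ME_r$, we see that
\begin{equation}\label{eq:Q}
E_{\theta r}\le\tfrac12E_r\quad\Longrightarrow\quad Q_{\theta r}\le Q_r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
If $\overline D(x_0)<\eps_0$, then Lemma \ref{lem:decay}(a) and \eqref{eq:Q}
apply at $x_0$ at all small scales. Hence, for all small $r$ and whatever the
value of $T_f$,
\begin{equation}\label{eq:iterated}
E_{\theta^jr}\le2^{-j}E_r\quad(j\ge0),\qquad
u(x_0)=\lim_{j\to\infty}A_{\theta^jr}\le A_r+ME_r .
\end{equation}
In particular $u(x_0)<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $x_0\in\reg(u)$.

\step{Step 1: $E_r(x_0)\to0$ along a sequence $r\downarrow0$.}
(If $\overline D(x_0)<\eps_0$, this is already in \eqref{eq:iterated}.) Since
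$A_r\le u(x_0)<+\infty$ and $u$ is lower semicontinuous, $O_r\to0$. At each
scale, either Lemma \ref{lem:decay}(b) applies, or
$E_{\theta r}\le CE_r\le CO_{r/2}$. So
$E_{\theta r}\le\frac12E_r+CO_{r/2}$ in all cases, and $E_{\theta^jr}\to0$.

\step{Step 2: Nearby points.}
Fix levels $u(x_0)<l<k<T_f$. If $A_r(x)\le l$, then
\[
V\le f'(k)+V\,\frac{(u-A_r(x))^2}{(k-l)^2},
\]
as one sees separately on $\{u\le k\}$ and on $\{u>k\}$. By \eqref{eq:local} and
Poincar\'e's inequality, this gives
\begin{equation}\label{eq:cheb}
D_{r/4}(x)\le Cr^2f'(k)+C\,\frac{E_r(x)^2}{(k-l)^2}.
\end{equation}
Call $(x,r)$ \emph{good} if $Q_r(x)<l$ and the right-hand side of
\eqref{eq:cheb} is less than $\eps_0$. If $(x,r)$ is good, then so is
$(x,\theta r)$, by Lemma \ref{lem:decay}(a) and \eqref{eq:Q}. By induction,
$u(x)=\lim_jA_{\theta^jr}(x)\le l$.

By Step 1, $(x_0,r)$ is good for some $r$. Since $A_r$ and $E_r$ are continuous
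in $x$, the pair $(x,r)$ is good for all $x$ near $x_0$. Thus $u\le l$ near
$x_0$. As $l$ can be taken arbitrarily close to $u(x_0)$, the set $\reg(u)$ is
open and $u$ is continuous on it. At points of $\Sigma(u)$, continuity follows
from lower semicontinuity and $u\le T_f$. Finally, $f$ is locally Lipschitz below
$T_f$, so linear elliptic regularity gives $u\in C^{2,\alpha}_\loc(\reg(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Theorems \ref{thm:eps} and \ref{thm:open}, applied
to $(u^\star,\lambda^\star f)$. The upper bound is \eqref{eq:local} with
$\phi=1$.
\end{proof}

\begin{remark}\label{rmk:H1}
Lemma \ref{lem:key} also shows that $(u^\star,\lambda^\star f)\in\sol(\Omega)$,
so \cite{CFRS} is not needed even for this. Let $u$ be as in that lemma, and now
put $G:=u(f(u)+u)$. The equation gives
$\int_{B_{1/2}}|\nabla u|^2\le C\int_{B_1}G$ and
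$\int_{B_1}f(u)\le C\|u\|_{L^1(B_2)}$. The latter implies
$\int_{B_1}G^{1/2}\le C\|u\|_{L^1(B_2)}$, and the lemma gives
$\|G\|_{W^{1,1}(B_1)}\le C\|u\|^2_{H^1(B_2)}$. By \eqref{eq:holder} and the
inequalities of Young and Poincar\'e,
\[
\int_{B_{1/2}}|\nabla u|^2\le\delta\int_{B_2}|\nabla u|^2
+C_\delta\|u\|_{L^1(B_2)}^2\qquad\text{for every }\delta>0 .
\]
We absorb as in \cite{Simon}. Let $X<+\infty$ be the supremum of
$r^{n+2}\int_{B_r(x)}|\nabla u_\lambda|^2$ over all $B_{2r}(x)\subset\Omega$.
Cover $B_r(x)$ by $C$ balls of radius $r/8$ centered in it, and apply the
rescaled inequality to each. This gives
$X\le C\delta X+C_\delta\|u^\star\|^2_{L^1(\Omega)}$. Hence the $u_\lambda$ are
bounded in $H^1_\loc(\Omega)$, and \eqref{eq:def} passes to the monotone limit
$u^\star$.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:contact} and Corollary \ref{cor:mems}}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
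We may take $x_0=0$, $\sigma<2$, and $\eps\le\eps_0$. All radii below are small,
so that $D_r\le\eps$ and \eqref{eq:iterated} holds. Put
\[
W(r):=T_f-A_r,\qquad S(r):=\sup_{B_r}(T_f-u).
\]
Since $T_f-u$ is nonnegative and subharmonic, $W(r)\le S(r)\le2^nW(2r)$, and
Caccioppoli's inequality gives $E_r\le CS(2r)$. As $u(0)=T_f$,
\eqref{eq:iterated} yields $W(\theta^jr)\le ME_{\theta^jr}\le C2^{-j}W(4r)$.
Fixing $j$ large, we find a dimensional $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:half}
W(\kappa r)\le\tfrac12W(r)\qquad\text{for all small }r.
\end{equation}

Next, testing the equation with $(s^2-|x|^2)_+$ gives
\[
W'(s)=-\frac1s\fint_{B_s}x\cdot\nabla u=\frac1{2s}\fint_{B_s}(s^2-|x|^2)f(u).
\]
In $B_r$ we have $f(m)\le f(u)\le f(m)+S(r)V$, where $m:=T_f-S(r)$. Inserting
the lower bound and integrating over $s\in(0,r)$, we get
\begin{equation}\label{eq:fm}
r^2f\big(T_f-S(r)\big)\le CS(r).
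\end{equation}
The upper bound then gives $W'(s)\le C(s/r^2+\eps/s)S(r)$ for $s<r$. By
\eqref{eq:half}, for every $\rho\in(0,1)$,
\[
W(\rho r)\le2\int_{\kappa\rho r}^{\rho r}W'(s)\,ds\le C(\rho^2+\eps)\,W(2r).
\]
Choose $\rho$ with $2C\rho^2\le(\rho/2)^{2-\sigma}$, and let
$\eps:=\min\{\eps_0,\rho^2\}$. Since $W$ is nondecreasing, iteration gives
$W(r)=O(r^{2-\sigma})$. Hence $S(r)=O(r^{2-\sigma})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mems}]
Choose $\sigma\in(0,2)$ with $\sigma/(2-\sigma)<p$, and take $\eps$ from Theorem
\ref{thm:contact}. If $x_0\in\Sigma(u)$, then $S(r)\le\Lambda r^{2-\sigma}$ for
some $\Lambda>0$ and all small $r$. By \eqref{eq:fm},
$f(T_f-\Lambda r^{2-\sigma})\le C\Lambda r^{-\sigma}$. In other words,
$f(t)=O\big((T_f-t)^{-\sigma/(2-\sigma)}\big)$, which contradicts
\eqref{eq:mems}.
\end{proof}

\section{\texorpdfstring{$L^q$}{Lq} estimates for the potential}\label{sec:Lq}

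For $k<T_f$, let $f_k$ be equal to $f$ on $(-\infty,k]$ and to the tangent line
$f(k)+f'(k)(t-k)$ for $t>k$. These functions are Lipschitz, nondecreasing, and
convex. They increase with $k$, and satisfy $f_k\le f$ and $f_k'\le f'$.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $\mu\in(0,1)$ and set
\[
\varphi(t):=\exp\Big(\mu\int_b^t\sqrt{f''/f}\Big),\qquad b\le t<T_f .
\]
Here constants may depend on $n$, $f$, $b$, $\mu$, and the cutoff, but not on
$k$.

\step{Step 1: Growth of $f$ and $\varphi$.}
Choose $K>1$ with $\omega(1/K)<\frac12$. By \eqref{eq:CR} and the inequality
$2\sqrt{f''/f}\le f''/f'+f'/f$, for $b\le s\le t<T_f$ we have
\begin{equation}\label{eq:growth}
f(t)\ge Kf(s)\ \Longrightarrow\ f'(t)>2f'(s),
\qquad\text{and}\qquad
\frac{\varphi(t)^2}{\varphi(s)^2}\le\frac{f(t)f'(t)}{f(s)f'(s)} .
\end{equation}
Iterating the implication gives $f\le C(f')^{\log_2K}$ on $[b,T_f)$. Hence
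$f'(t)\to+\infty$ as $t\uparrow T_f$, so that $u<T_f$ a.e. Moreover,
$f\varphi\le C(f')^N$ on $[b,T_f)$ for some integer $N\ge1$.

\step{Step 2: The test functions.}
For $k\in(b,T_f)$ let $\varphi_k(t):=\varphi(\min\{t,k\})$. Define the Lipschitz
functions
\[
h:=f_k\varphi_k\ \text{ on }[b,+\infty),\qquad h:=f(b)\ \text{ on }(-\infty,b],
\qquad g(t):=\int_{-\infty}^t(h')^2 .
\]
We claim that, below $T_f$,
\begin{equation}\label{eq:coercive}
0\le g\le hh'\ \text{ a.e.},\qquad P:=h^2f'-gf\ge c\,h^2f' .
\end{equation}
This is clear on $(-\infty,b]$. On $[b,T_f)$, put $J:=f_kf_k'\varphi_k^2-g$.
Then $J(b)=f(b)f'(b)$, $J'=(1-\mu^2)ff''\varphi^2$ on $(b,k)$, and $J'=0$ beyond
$k$. So $J>0$, and $g\le f_kf_k'\varphi_k^2\le hh'$. Next,
\[
P=fJ+f_k\varphi_k^2\,(f_kf'-f_k'f).
\]
The last bracket vanishes for $t\le k$ and equals $\int_k^tf_kf''\ge0$ for
$t>k$. It follows that $f/f_k$ is nondecreasing and that
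\[
P(t)\ge(1-\mu^2)f_k(t)\Big(f(b)f'(b)+\int_b^tf_k\varphi_k^2f''\Big)
\ge\frac{1-\mu^2}2\,f_k(t)\,f_k(s)\,\varphi_k(s)^2f'(t),
\]
where $s$ is the smallest point of $[b,t]$ with $f'(s)\ge f'(t)/2$. By
\eqref{eq:growth}, $f_k(t)/f_k(s)\le f(t)/f(s)\le K$ and
$\varphi_k(t)^2/\varphi_k(s)^2\le2K$. This proves \eqref{eq:coercive}.

\step{Step 3: Absorption.}
Let $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and let
$\eta:=\zeta^{2N+1}$. Test stability with $h(u)\eta$ and the equation with
$g(u)\eta^2$. The terms containing $|\nabla u|^2$ cancel, and we are left with
\[
\int P(u)\,\eta^2\le\int h(u)^2|\nabla\eta|^2-\int R(u)\,\Delta(\eta^2),
\qquad R(t):=\int_{-\infty}^t(hh'-g).
\]
By \eqref{eq:coercive}, $0\le R\le h^2/2$. By Step 1,
$h^{2+1/N}\le C(1+h^2f')$. The integral $I_k:=\int Vh(u)^2\eta^2$ is finite by
stability, and H\"older's inequality gives
\[
I_k\le C\int h(u)^2\zeta^{4N}
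\le C\Big(\int h(u)^{2+1/N}\eta^2\Big)^{\frac{2N}{2N+1}}
\le C(1+I_k)^{\frac{2N}{2N+1}} .
\]
So $I_k\le C$. Letting $k\uparrow T_f$, we find that
$Vf(u)^2\varphi(u)^2\chi_{\{u>b\}}$ is locally integrable. If $1<q<q_f$ and
$\mu$ is close to $1$, then $(f')^{q-1}\le f^2\varphi^2$ near $T_f$, by the
definition of $q_f$. Thus $V\in L^q_\loc(\Omega)$.

\step{Step 4: The singular set.}
Let $q\ge1$ be such that $V\in L^q_\loc$. At each $x\in\Sigma(u)$ we have
$\overline D(x)>0$, by Theorem \ref{thm:eps} or Corollary \ref{cor:mems}.
H\"older's inequality then gives
$\limsup_{r\downarrow0}r^{2q-n}\int_{B_r(x)}V^q>0$, which is impossible if
$2q\ge n$. If $2q<n$, recall that for $\psi\in L^1_\loc$ and $0\le s<n$ one has
$r^{-s}\int_{B_r(x)}|\psi|\to0$ at $\mathcal H^s$-a.e.\ $x$
\cite[Section 2.4.3]{EG}. Hence $\mathcal H^{n-2q}(\Sigma(u))=0$. To conclude,
let $q\uparrow q_f$, or take $q=1$ if $q_f=1$.
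\end{proof}

\section{The two-dimensional case}\label{sec:2D}

\subsection{A mean value inequality for \texorpdfstring{$f(u)$}{f(u)}}

\begin{proposition}\label{prop:mean}
Let $n=2$, let $(u,f)\in\sol(\Omega)$, and let $B\Subset\Omega$ be a disc. Then
\[
\dist(x,\partial B)^2f(u(x))\le16\int_Bf(u)\qquad\text{for a.e.\ }x\in B .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Lipschitz nonlinearities.}
If $f$ is Lipschitz, then $u\in C^2(\Omega)$, so the supremum $X$ of the
left-hand side over $B$ is finite. Fix $x\in B$, and put
\[
d:=\dist(x,\partial B),\qquad L:=\sup_{B_{d/4}(x)}f(u)\le\frac{16X}{9d^2},
\qquad F(s):=\fint_{\partial B_s(x)}f(u).
\]
For $0<s<r<d/4$, let $h$ be the harmonic replacement of $u$ in $B_r(x)$. The
maximum principle gives $0\le u-h\le\frac L4(r^2-s^2)$ on $\partial B_s(x)$.
Since $f(u)\le f(h)+V(u-h)$ and $f(h)$ is subharmonic,
\[
F(s)\le F(r)+\frac L4(r^2-s^2)\fint_{\partial B_s(x)}V .
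\]
The function $F$ is Lipschitz, and letting $r\downarrow s$ gives
$-F'(s)\le\frac L{4\pi}\int_{\partial B_s(x)}V$ for a.e.\ $s$. Integrating from
$0$ and averaging over the radius, we obtain
\[
f(u(x))\le\fint_{B_{d/4}(x)}f(u)+\frac L{4\pi}\int_{B_{d/4}(x)}V .
\]
By stability, the last integral is at most $2\pi/\log4$, the capacity of
$B_{d/4}(x)$ in $B_d(x)$. Multiplying by $d^2$, we find
$X\le\frac{16}\pi\int_Bf(u)+\frac8{9\log4}X$. Since
$\frac8{9\log4}<\frac23$, the claim follows.

\step{Step 2: Approximation.}
Take a disc $B'$ with $B\Subset B'\Subset\Omega$, and let $\underline u$ be the
harmonic replacement of $u$ in $B'$. Let $f_k$ be as in Section \ref{sec:Lq}.
Monotone iteration starting from $\underline u$ produces solutions
$u_k\in u+H^1_0(B')$ of $-\Delta u_k=f_k(u_k)$, which increase with $k$ and
satisfy $\underline u\le u_k\le u$. They are stable because $f_k'(u_k)\le V$.
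So Step 1 applies to them, and it suffices to show that
$w:=\lim_{k\uparrow T_f}(u-u_k)$ vanishes. We have
\[
\int_{B'}|\nabla(u-u_k)|^2=\int_{B'}\big(f(u)-f_k(u_k)\big)(u-u_k),
\]
where $f_k(u_k)\uparrow f(u-w)$ and the integrand on the right is dominated by
$f(u)(u-\underline u)\in L^1(B')$. Hence $w\in H^1_0(B')$ and, by
\eqref{eq:convex}, $\int|\nabla w|^2\le\int Vw^2$. Thus $w$, extended by zero,
minimizes the stability form, and $\int\nabla w\cdot\nabla\xi=\int Vw\xi$ for all
$\xi\in C^1_c(\Omega)$. Taking $\xi=1$ on $B'$ gives $Vw=0$ a.e. So
$\int|\nabla w|^2=0$ and $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}}

Normalize $\|u\|_{L^1(B_1)}=1$. Testing the equation with a cutoff gives
$\int_{B_{9/10}}f(u)\le C$, so $f(u)\le C$ a.e.\ in $B_{4/5}$ by Proposition
\ref{prop:mean}. Therefore $u\in W^{2,p}_\loc(B_{4/5})$ for all $p<\infty$, and
$|u|\le C$ in $\overline B_{3/4}$. Since $f$ is lower semicontinuous,
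$f(u)\le C$ at every point of $B_{4/5}$. Applied in small discs, this shows that
$u$ and $f(u)$ are finite everywhere in $B_1$, which proves the assertion about
$\Sigma(u)$.

Let $m:=\max_{\overline B_{3/4}}u$ and $w:=m-u$. In $B_{3/4}$ we have
$0\le w\le C$ and $0\le\Delta w\le C$. Where $w>0$, \eqref{eq:convex} gives
$Vw\le f(m)\le C$. Take $y\in B_{1/2}$ with $w(y)>0$, and let $\rho^2:=c\,w(y)$.
If the absolute constant $c$ is small, then $B_{2\rho}(y)\subset B_{3/4}$, and
Harnack's inequality
$\sup_{B_\rho(y)}w\le C(\inf_{B_\rho(y)}w+\rho^2)$ shows that $w$ is comparable
to $\rho^2$ in $B_\rho(y)$. In $B_{\rho/2}(y)$ we then have
$|\nabla w|\le C\rho$ by the interior gradient estimate, and so
\[
|\nabla\Delta w|=V|\nabla w|\le C/\rho .
\]
Schauder's estimate gives $|D^2w(y)|\le C$. Since $D^2w=0$ a.e.\ on $\{w=0\}$,
the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Brezis} H. Brezis, \emph{Is there failure of the inverse function
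theorem?}, in: Morse theory, minimax theory and their applications to nonlinear
differential equations, New Stud. Adv. Math. 1, Int. Press, 2003, 23--33.

\bibitem{BV} H. Brezis and J. L. V\'azquez, \emph{Blow-up solutions of some
nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid 10 (1997),
443--469.

\bibitem{Cabre} X. Cabr\'e, \emph{H\"older regularity of stable solutions to
semilinear elliptic equations up to $\R^9$: full quantitative proofs},
arXiv:2205.11352.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, and J. Serra, \emph{Stable
solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta
Math. 224 (2020), 187--252.

\bibitem{DDF} J. D\'avila, L. Dupaigne, and A. Farina, \emph{Partial regularity
of finite Morse index solutions to the Lane--Emden equation}, J. Funct. Anal.
261 (2011), 218--232.

\bibitem{Dupaigne} L. Dupaigne, \emph{Stable solutions of elliptic partial
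differential equations}, Chapman \& Hall/CRC, 2011.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{FF} A. Figalli and F. Franceschini, \emph{Stable semilinear elliptic
equations: $\eps$-regularity \`a la Brezis and dimensional bounds for the
singular set}, arXiv:2606.21546.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, and W. Zou, \emph{Interior regularity for
stable solutions of semilinear elliptic equations with sign-changing
nonlinearities}, arXiv:2610.21641.

\bibitem{PZ} Y. Peng and W. Zou, \emph{Sharp dimension bounds for singular sets
of stable solutions to fractional semilinear equations}, arXiv:2612.14295.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var.
Partial Differential Equations 5 (1997), 391--407.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries
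in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{Villegas} S. Villegas, \emph{Behavior near the origin of $f'(u^*)$ in
radial singular extremal solutions}, J. Differential Equations 270 (2021),
947--960.

\bibitem{Wang} K. Wang, \emph{Partial regularity of stable solutions to the
Emden equation}, Calc. Var. Partial Differential Equations 44 (2012), 601--610.

\end{thebibliography}

\end{document}
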